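\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dbar}{\bar\partial}
\newcommand{\wM}{\widetilde M}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\title[Grauert's theorem and volume growth]{Grauert's theorem on manifolds of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complex manifold of bounded geometry and subexponential volume growth whose boundary, in general noncompact, is uniformly strongly pseudoconvex. No group action or K\"ahler metric is assumed. We show that $M$ has a bounded, uniformly strictly plurisubharmonic function if and only if no pointed limit of $M$ contains a closed subvariety of positive dimension that avoids the boundary. An equivalent condition is that the complex structure be tamed by the differential of a bounded $1$-form. The manifold is then Stein and its Bergman space is large. Both criteria fail for manifolds of exponential growth.
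\end{abstract}

\maketitle
{\tiny\tableofcontents}

\section{Introduction}

\subsection{General setting}

Let $(\wM,g)$ be a complete, connected Riemannian manifold of real dimension $2n$, and denote by $C^\infty_b$ the tensors whose covariant derivatives of each order $\geq0$ are bounded. Assume that $\wM$ has bounded geometry, so that its injectivity radius is positive and its curvature is in $C^\infty_b$. Let a function $\rho$ and a tensor $J$ in $C_b^\infty$ be given. We require that, on $\{\rho<1\}$, $J$ be a complex structure for which $g$ is Hermitian, and we write $\omega$ for the associated form. Put
\[M=\{\rho<0\},\qquad \bar M=\{\rho\leq0\},\qquad bM=\{\rho=0\}.\]
We also require that each point of $\bar M$ be the center of a holomorphic chart onto the unit ball in which $g$, $g^{-1}$ and their derivatives have bounds independent of the point.

\begin{definition}\label{setting}
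The manifold $M$ is \emph{uniformly strongly pseudoconvex} if, for some $c>0$, we have $|d\rho|\geq c$ and $dd^c\rho\geq c\omega$ on $\{|\rho|<1\}$. It has \emph{subexponential growth} if
\[V(R):=\sup_{x\in\wM}\vol\, B(x,R)=e^{o(R)}\qquad(R\to\infty).\]
\end{definition}

The ambient manifold is only a convenience. It can be taken to be the double of a collar extension of $\bar M$.

Let $(x_j)$ be a sequence at bounded distance from $M$. By Cheeger--Gromov compactness, a subsequence of $(\wM,g,J,\rho,x_j)$ converges to data $(\wM',g',J',\rho',x')$ of the same kind. This means that there are embeddings $\Phi_j$ of larger and larger balls of $\wM'$ into $\wM$, with $\Phi_j(x')=x_j$, such that $\Phi_j^*(g,J,\rho)\to(g',J',\rho')$ in $C^\infty_{\rm loc}$. We call $M'=\{\rho'<0\}$ a \emph{limit} of $M$. Limits inherit both properties of Definition \ref{setting}, a limit of a limit is a limit, and $M$ is a limit of itself.

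An \emph{interior subvariety} of $M$ is an irreducible analytic subset of $M$ of positive dimension that is closed in $\wM$. When $\bar M$ is compact, these are the compact subvarieties. Grauert's theorem \cite{G1,G2} then says that they are the only obstruction to $M$ being Stein. Our main result extends this to the noncompact case.

\begin{theorem}\label{main}
Let $M$ be uniformly strongly pseudoconvex and of subexponential growth. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a function $v\in C^\infty_b$ with $dd^cv\geq\omega$ on $\bar M$.
\item[(b)] No limit of $M$ contains an interior subvariety.
\item[(c)] There is a real $1$-form $\alpha\in C^\infty_b$ with $d\alpha(X,JX)\geq|X|^2$ for all tangent vectors $X$ at points of $\bar M$.
\end{enumerate}
\end{theorem}

Write $L^2\mathcal O(M)$ for the Bergman space of the Riemannian measure.

\begin{corollary}\label{bergman}
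If these conditions hold, then $M$ is Stein and every $\dbar$-closed $L^2$ form of type $(p,q)$, $q>0$, is $\dbar$ of an $L^2$ form. The space $L^2\mathcal O(M)$ interpolates arbitrary finite jets on finite sets, and for each point of $bM$ it contains a function that is unbounded near that point.
\end{corollary}

The growth hypothesis cannot be relaxed to exponential growth, which all manifolds of bounded geometry satisfy as an upper bound.

\begin{theorem}\label{sharp}
There is a uniformly strongly pseudoconvex surface $M$ of exponential growth which satisfies {\rm (b)} and {\rm (c)}, but for which {\rm (a)} fails and $L^2\mathcal O(M)=\{0\}$.
\end{theorem}

\begin{rem}
Condition (c) does not involve limits and is often easy to check. For example, let $M$ be a disc bundle in $T^*X$, where $X$ has bounded geometry and subexponential growth. Then Corollary \ref{bergman} applies to every uniformly strongly pseudoconvex structure on $M$ that is uniformly tamed by the canonical symplectic form. The tube need not be thin and need not have any symmetry.
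\end{rem}

\subsection{The Levi problem on $G$-manifolds}

Gromov, Henkin and Shubin \cite{GHS} constructed holomorphic $L^2$ functions on Galois coverings of compact, strongly pseudoconvex manifolds, and Brudnyi \cite{Bru} did so on arbitrary coverings. Perez \cite{P} allowed a unimodular Lie group in place of the covering group, under a local hypothesis on the action. Della Sala and Perez \cite{DSP}, whose paper is our starting point, verified that hypothesis when some boundary orbit is complex-tangential. All of these results need a compact quotient.

It was asked in \cite{GHS} whether the group is essential or only serves the method of proof; see also \cite[\S1]{P}. An example with a nonunimodular group given there shows that bounded geometry and uniform strong pseudoconvexity are not enough. Theorem \ref{main} shows that, for Grauert's Stein criterion, the group can be replaced by a bound on volume growth. We know of no earlier criterion of this kind without a compact quotient. The proof also applies to unimodular groups of any growth, with no tangency condition.

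\begin{theorem}\label{group}
Let $M$ be uniformly strongly pseudoconvex, and let a unimodular Lie group $G$ act freely, properly and cocompactly on $\wM$, preserving $g$, $J$ and $\rho$. The following are equivalent: {\rm (a)} holds with an invariant $v$; $M$ has no interior subvariety; {\rm (c)} holds with an invariant $\alpha$.
\end{theorem}

We make no claim about the Bergman space when interior subvarieties do occur.

\subsection{Envelopes and concave sets}

Without a group there is no dimension function with which to count the obstructions to solving $\dbar$, so we use pluripotential theory instead.

The model is an exceptional curve $Z$ in a surface. Consider the largest negative plurisubharmonic function $u_t$ lying below $\max(\log d(\cdot,Z),-t)$. The masses of $dd^cu_t$ stay bounded as $t\to\infty$, and the limit current has positive Lelong numbers along $Z$. We reverse this reasoning. If (a) fails, duality yields a closed set $Z$ that satisfies a local maximum principle but is not known to have any analytic structure. We bound the masses of suitable powers of $dd^cu_t$ directly, and Siu's theorem then produces a subvariety.

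Two choices make the bound possible. Taking $Z$ with the largest available order of concavity provides positive forms that substitute for the powers of a K\"ahler form. Subexponential growth then lets us average along $Z$, even if $Z$ has density zero in $M$.

Several ingredients are known. Local maximum sets were studied by S{\l}odkowski \cite{Sl}, and by Harz, Shcherbina and Tomassini \cite{HST} as obstructions to strict plurisubharmonicity. The duality argument follows Sullivan \cite{Su1} and Sibony \cite{Sib}. Lemma \ref{support} is due to Dinh and Lawrence \cite{DL}, and Lemma \ref{contact} is a local variant of results of Berman \cite{Be} and of Di Nezza and Trapani \cite{DT}. Finding subvarieties by concentrating mass and applying Siu's theorem is a strategy familiar from Demailly and P\u aun \cite{DP}. Averaging under subexponential growth goes back to Plante \cite{Pl}.

\section{Some properties of concave sets}

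We put $d^c=\frac{i}{2\pi}(\dbar-\partial)$. Inequalities between real $(k,k)$-forms are meant after restriction to complex $k$-planes, and positive currents are strongly positive. The eigenvalues of a real $(1,1)$-form with respect to $\omega$ are $\lambda_1\leq\dots\leq\lambda_n$.

A \emph{net} in a set $E\subset\wM$ is a maximal $1$-separated subset, and $E^{(a)}$ is the open $a$-neighborhood of $E$. Smoothing the distance function at a fixed scale gives a function $d_E$ with $|d_E-d(\cdot,E)|\leq1$, whose derivatives of positive order have bounds independent of $E$.

\subsection{Definition and stability}

\begin{definition}
Let $1\leq q\leq n$ and $\epsilon\geq0$. A closed set $Z\subset\bar M$ is \emph{$(q,\epsilon)$-concave} in an open set $U$ if
\[\lambda_q(dd^cf(z))\leq\epsilon\,\big(|df(z)|+|\nabla^2f(z)|\big)\]
whenever $z\in Z\cap U$, $f$ is smooth near $z$, and $f|_Z$ has a local maximum at $z$. We call $Z$ \emph{$q$-concave} if it is nonempty and $(q,0)$-concave in $\wM$, and \emph{concave} if it is $1$-concave.
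\end{definition}

A $(q+1)$-concave set is $q$-concave. Interior subvarieties are concave by the maximum principle.

\begin{lemma}\label{maxp}
Let $Z$ be concave and let $f$ be smooth and bounded. If $dd^cf\geq c\omega$ on $Z\cap\{f>a\}$ for some $c>0$, then $f\leq a$ on $Z$. In particular, $Z\subset\{\rho\leq-1\}$.
\end{lemma}

\begin{proof}
Suppose that $z\in Z$ and $f(z)>a$. For small $\delta>0$, the function $f-\delta d_z$ attains its maximum on $Z$ at a point where $f>a$. It is strictly plurisubharmonic there, which contradicts concavity.
\end{proof}

\begin{lemma}\label{stable}
Let $(M,x_j)\to(M',x')$.
\begin{enumerate}
\item If $x'$ lies on a $q$-concave set and $\epsilon,R>0$, then for large $j$ the point $x_j$ lies on a closed subset of $\{\rho\leq-3/4\}$ that is $(q,\epsilon)$-concave in $B(x_j,R)$.
\item Let $Z_j\ni x_j$ be $(q,\epsilon_j)$-concave in $B(x_j,R_j)$, where $\epsilon_j\to0$ and $R_j\to\infty$. Then a subsequence of $\Phi_j^{-1}(Z_j)$ converges, in the local Hausdorff sense, to a $q$-concave set through $x'$.
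\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the image under $\Phi_j$ of the part of the set lying in $\bar B(x',R+1)$. On that ball, $dd^c(f\circ\Phi_j)$ and $\Phi_j^*dd^cf$ differ by $o(1)(|df|+|\nabla^2f|)$. The bound on $\rho$ comes from Lemma \ref{maxp}.

For (2), let $Z$ be a Hausdorff limit and let $f|_Z$ have a local maximum at $z$. Subtracting a term of fourth order makes the maximum strict. Then $f$ has local maxima on $\Phi_j^{-1}(Z_j)$ at points tending to $z$, and the defining inequality passes to the limit.
\end{proof}

\begin{lemma}\label{analytic}
Let a $q$-concave set $Z$ be contained in an analytic subset, of dimension at most $q$, of an open set $W\subset M$. Then $Z$ contains an interior subvariety of dimension $q$.
\end{lemma}

\begin{proof}
Let $E$ be the smallest analytic subset of $W$ containing $Z$. Then $Z$ meets a connected component $E^\circ$ of the regular part of $E$. In local coordinates $(z',z'')$ we have $E^\circ=\{z''=0\}$. The function $|z''|^2$ vanishes on $Z$, so $\dim E^\circ\geq q$, and equality holds.

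If $E^\circ\not\subset Z$, some coordinate ball in $E^\circ$, centered at a point $a$, is disjoint from $Z$ and has a point of $Z$ on its boundary. At that point $|z'-a|^{-2}+|z''|^2$ has a local maximum on $Z$, while its Levi form has $n-q+1$ positive eigenvalues. This is impossible, so $E^\circ\subset Z$. The closure of $E^\circ$ lies in $Z\subset W$ and is the required subvariety.
\end{proof}

\subsection{Duality}

\begin{lemma}\label{support}
Let $T\neq0$ be a positive current of bidimension $(q,q)$ on $\{\rho<1\}$, supported in $\bar M$, with $dd^cT\leq0$. Then $\supp T$ is $q$-concave.
\end{lemma}

\begin{proof}
Suppose not. In suitable coordinates, some $f$ has a strict local maximum $f(0)=0$ on $\supp T$, and $dd^cf(0)$ is positive on the kernel of a linear surjection $\pi:\mathbb C^n\to\mathbb C^{q-1}$. Let $\Omega_\pi$ be the pull-back by $\pi$ of the volume form. Let $\theta\geq0$ be smooth and convex, with $\theta=0$ on $(-\infty,-a]$ and $\theta'>0$ on $(-a,\infty)$. For small $a>0$, the function $\theta(f)$ has compact support on the part of $\supp T$ in a small ball. In that ball,
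\[c\,\langle T,\theta'(f)\,dd^c|z|^2\wedge\Omega_\pi\rangle\leq\langle T,dd^c\theta(f)\wedge\Omega_\pi\rangle=\langle dd^cT,\theta(f)\Omega_\pi\rangle\leq0.\]
Thus $T\wedge dd^c|z|^2\wedge\Omega_\pi=0$ near $0$. The same holds for every $\pi$ in an open set. As $\Omega_\pi$ is polynomial in $\pi$ and $\bar\pi$, the form $(dd^c|z|^2)^{q-1}$ is a finite linear combination of these $\Omega_\pi$. Hence $T=0$ near $0$, a contradiction.
\end{proof}

\begin{lemma}\label{dual}
Let $M$ have subexponential growth, let $F\subset\bar M$ be closed, and let $0\leq k<n$. At least one of the following holds.
\begin{enumerate}
\item There is a real $(k,k)$-form $\Omega\in C_b^\infty$ with $\Omega\geq\omega^k$ and $dd^c\Omega\geq\omega^{k+1}$ on $F$.
\item There is a limit $(M,x_j)\to(M',x')$, with $d(x_j,F)\leq3$, such that $x'$ lies on a $(k+1)$-concave set.
\end{enumerate}
\end{lemma}

\begin{proof}
For compact $K\subset F$, let $\mathcal G(K)$ be the disjoint union of the bundles of complex $k$-planes and $(k+1)$-planes over $K$. A real $(k,k)$-form $\Omega$ on $\{\rho<1\}$ defines a function $\hat\Omega$ on $\mathcal G(K)$, equal to $\Omega/\omega^k$ on the first bundle and to $dd^c\Omega/\omega^{k+1}$ on the second.

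Suppose that for some $j$ every $K$ admits a form with $\|\Omega\|_{C^3}\leq j$ and $\hat\Omega>1$. Then (1) follows from the Arzel\`a--Ascoli theorem, after smoothing at a small fixed scale, cutting off outside $\bar M$, and multiplying by $2$.

Otherwise, for each $j$, the Hahn--Banach theorem gives a probability measure on some $\mathcal G(K)$ with $\int\hat\Omega\leq1$ whenever $\|\Omega\|_{C^3}\leq j$. Its two parts define positive currents $S_j$ and $T_j$, of total mass one together, such that
\[|\langle S_j+dd^cT_j,\Omega\rangle|\leq\|\Omega\|_{C^3}/j.\]
Fix a net in $\wM$. For $x$ in the net, let $m_x$ be the combined mass of $S_j$ and $T_j$ in $B(x,1)$. Let $e_x$ be the norm of $S_j+dd^cT_j$ on $C^3$ test forms supported in $B(x,2)$. Bounded overlap gives $\sum m_x\geq1$ and $\sum(m_x+je_x)\leq C$. The sums $\sum_xe^{-d(x,y)}$ are bounded independently of $y$, so there is a point $x=x_j$ of the net with $m_x>0$ and
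\[\sum_ye^{-d(x,y)}(m_y+je_y)\leq Cm_x.\]
Divide both currents by $m_{x_j}$ and pass to a limit along $(x_j)$. We obtain positive currents $S,T$ supported in $\bar M'$, not both zero on $\bar B(x',1)$, with $dd^cT=-S$. Thus $\supp T$ meets that ball, and it is $(k+1)$-concave by Lemma \ref{support}. Moving the base points gives (2).
\end{proof}

\section{Two lemmas on Monge--Amp\`ere currents}

We use the following facts of Bedford and Taylor about locally bounded plurisubharmonic functions, \cite{BT1,BT2}. The positive currents $(dd^cu)^p$ are continuous under uniform and under decreasing convergence. Their local masses, and those of mixed products, are bounded in terms of supremum norms (the Chern--Levine--Nirenberg inequality). They satisfy
\begin{equation}\label{local}
\one_{\{u>v\}}(dd^c\max(u,v))^p=\one_{\{u>v\}}(dd^cu)^p.
\end{equation}
Finally, if $u$ is the largest plurisubharmonic minorant of a continuous function $h$, then $(dd^cu)^n=0$ on $\{u<h\}$.

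\subsection{Contact sets}

A function $h$ is \emph{semiconcave} if, locally, $h-C|z|^2$ is a concave function for some $C$. By Alexandrov's theorem, $h$ then has a second-order Taylor expansion at almost every point. We write $dd^ch$ for the form defined by this expansion.

\begin{lemma}\label{contact}
On an open set of $\mathbb C^n$, let $u\leq h$, where $u$ is plurisubharmonic and locally bounded and $h$ is semiconcave. Put $K=\{u=h\}$. Then $dd^ch\geq0$ almost everywhere on $K$. For $1\leq p\leq n$, the current $\one_K(dd^cu)^p$ is absolutely continuous, with density $\one_K(dd^ch)^p$.
\end{lemma}

\begin{proof}
Fix $a\in K$ and an affine function $l$ with $l(a)=h(a)$ and $h\leq l+C|z-a|^2$ near $a$. Put $u_r(\zeta)=r^{-2}(u-l)(a+r\zeta)$ and define $h_r$ in the same way. Then $u_r\leq h_r\leq C|\zeta|^2$ and $u_r(0)=0$. By the submean inequality, $u_r$, and therefore $h_r$, is bounded in $L^1_{\rm loc}$ as $r\to0$. Since $C|\zeta|^2-h_r$ is convex, we get $h_r\geq-C'$ for $|\zeta|<2$.

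Apply \eqref{local} and the Chern--Levine--Nirenberg inequality to $\max(u_r,-C'-1)$. It follows that the mass of $\one_K(dd^cu)^p$ in $B(a,r)$ is $O(r^{2n})$. This holds at every $a\in K$, so the current is absolutely continuous.

For almost every $a\in K$, the functions $h_r$ converge locally uniformly to a quadratic form $Q$, and $a$ is a density point of $K$. Then $u_r\to Q$ locally in measure, hence in $L^1_{\rm loc}$ by compactness for subharmonic functions. Thus $Q$ is plurisubharmonic. Moreover, the absolutely continuous part $\xi$ of $dd^cu$ equals $dd^ch$ almost everywhere on $K$.

Choose $\delta_r\to0$ with $\delta_r>\sup_{|\zeta|<2}|h_r-Q|$. Then $\max(u_r,Q-\delta_r)\to Q$ uniformly for $|\zeta|<2$, and $u_r>Q-\delta_r$ where $u_r=h_r$. By \eqref{local}, the density of $\one_K(dd^cu)^p$ is at most $(dd^ch)^p$ almost everywhere on $K$. Conversely, mollification and Fatou's lemma give $(dd^cu)^p\geq\xi^p$.
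\end{proof}

\subsection{Lelong numbers of limits}

We write $\nu(\Theta,z)$ for the Lelong number of a closed positive current. Siu's theorem \cite{Siu}, \cite[Ch.\ III, \S8]{D} states that if $\Theta$ has bidimension $(q,q)$, then $E_1(\Theta)=\{z:\nu(\Theta,z)\geq1\}$ is analytic of dimension at most $q$. Moreover, $\Theta\geq[A]$ for each of its $q$-dimensional components $A$.

\begin{lemma}\label{lelong}
Let $1\leq p<n$. Let $u_j\leq0$ be bounded plurisubharmonic functions on a ball about $0\in\mathbb C^n$, with $u_j\leq\log(|z|+\delta_j)+C$ and $\delta_j\to0$. Suppose that the masses of
\[|u_j|(dd^cu_j)^i\quad(0\leq i<p),\qquad (dd^cu_j)^i\quad(1\leq i\leq p)\]
are bounded. Then every weak limit $\Theta$ of $(dd^cu_j)^p$ has $\nu(\Theta,0)\geq1$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $(dd^cu_j)^i\to\Theta_i$ for $i\leq p$, $\Theta_p=\Theta$, and $u_j(dd^cu_j)^i\to U_i$ for $i<p$. As $\Theta_0=1$, it suffices to show that $\nu(\Theta_{i+1},0)\geq\nu(\Theta_i,0)$.

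The current $\Xi=(\log|z|+C)\Theta_i-U_i$ is positive, and $dd^c\Xi=\Theta'-\Theta_{i+1}$, where $\Theta'=dd^c\log|z|\wedge\Theta_i$. The current $\Theta'$ is closed and positive of bidimension $(k,k)$, $k=n-i-1$, and $\nu(\Theta',0)=\nu(\Theta_i,0)$; see \cite[Ch.\ III, \S\S4--5]{D}.

Let $g_\delta=\frac12\log(|z|^2+\delta^2)$, and let $0\leq\theta\leq1$ be a cutoff with small support, equal to $1$ near $0$. Since $\Xi\wedge(dd^cg_\delta)^{k+1}\geq0$, we have
\begin{equation}\label{jensen}
\int\theta g_\delta\,(dd^cg_\delta)^k\wedge(\Theta'-\Theta_{i+1})\geq-C',
\end{equation}
with $C'$ independent of $\delta$.

For a closed positive current $S$ of bidimension $(k,k)$, the measure $(dd^cg_\delta)^k\wedge S$ gives the ball of radius $r$ the mass $(r^2/(r^2+\delta^2))^k\nu(S,0,r)$. Here $\nu(S,0,r)$ is the usual mass ratio, which decreases to $\nu(S,0)$ as $r\to0$. The quotient $g_\delta/\log\delta$ lies in $[0,1]$ on $\supp\theta$. It tends uniformly to $1$ on $\{|z|\leq A\delta\}$ for each $A$, and to $0$ away from the origin. Therefore
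\[\frac1{\log\delta}\int\theta g_\delta\,(dd^cg_\delta)^k\wedge S\longrightarrow\nu(S,0).\]
Dividing \eqref{jensen} by $\log\delta<0$ gives $\nu(\Theta',0)\leq\nu(\Theta_{i+1},0)$.
\end{proof}

\section{The growth condition implies analyticity}\label{core}

This section contains the proof of the following.

\begin{prop}\label{key}
Let $M$ be uniformly strongly pseudoconvex and of subexponential growth, and suppose that {\rm (a)} fails. Then some limit of $M$ contains an interior subvariety $A$ whose volume in the ball of radius $s$ about the base point is $e^{o(s)}$.
\end{prop}

\subsection{Choice of the order}

For a limit $M'$ of $M$, let $q(M')$ be the largest $q$ such that some limit of $M'$ contains a $q$-concave set. Put $q(M')=0$ if there is none. Lemma \ref{dual} with $k=0$ gives $q(M)\geq1$. Replace $M$ by a limit for which this number has its least positive value, and call that value $q$. Then
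\begin{equation}\label{minimal}
q(M')=q\quad\text{for each limit $M'$ of $M$ containing a concave set.}
\end{equation}

If $q=n$, Lemma \ref{analytic} gives an $n$-dimensional interior subvariety of a limit. Its volume growth is bounded by $V$, and we are done. Assume from now on that $q<n$. By Lemma \ref{dual} there are forms $\Omega_k\in C^\infty_b$ with
\begin{equation}\label{forms}
\Omega_k\geq\omega^k,\qquad dd^c\Omega_k\geq\omega^{k+1}\quad\text{on }\bar M\qquad(q\leq k<n).
\end{equation}

The construction will depend on a large integer $t$. Constants denoted $C$ and $c$ are independent of $t$ and of all the choices that depend on $t$.

\subsection{Approximately concave sets}

Fix $r_0\in(0,1)$, small compared with the injectivity radius and the size of the charts. We also require that $\rho<-1/2$ within distance $r_0$ of $\{\rho\leq-3/4\}$. Put
\[L(y,z)=\tfrac12\log\big(d(y,z)^2/r_0^2+e^{-2t}\big).\]
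Thus $L\geq-t$, and $L>0$ when $d(y,z)\geq r_0$. Let $K_t\geq1$ bound the first and second derivatives of $L$ on $\{d(y,z)\leq3r_0\}$. Set
\[\epsilon=\frac1{tK_t},\qquad\ell=2t+3,\qquad R=m\ell+1,\]
where the growth condition allows us to choose the integer $m\geq1$ so that
\begin{equation}\label{mchoice}
2^m>t\,V(m\ell+1).
\end{equation}

Let $X$ be the set of points $x$ that lie on a closed set $Z_x\subset\{\rho\leq-3/4\}$ which is $(q,\epsilon)$-concave in $B(x,R)$. It is nonempty by Lemma \ref{stable}(1). Fix a net $P$ in $X$ and a set $Z_x$ for each $x\in P$.

\begin{lemma}\label{outside}
There are $D>0$ and $v\in C_b^\infty$ with $dd^cv\geq\omega$ on $\bar M\setminus P^{(D)}$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{dual} and Lemma \ref{stable}(1), there are points $x_j$ with $d(x_j,P)\to\infty$, each lying on a set that is $(1,1/j)$-concave in $B(x_j,j)$. By Lemma \ref{stable}(2), a limit $M'$ along $(x_j)$ contains a concave set.

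By \eqref{minimal}, some limit $M''$ of $M'$ contains a $q$-concave set, on which we place the base point. A diagonal argument exhibits $M''$ as a limit of $M$ along points $y_j$ with $d(y_j,P)\to\infty$. But Lemma \ref{stable}(1) gives $y_j\in X$ for large $j$, a contradiction.
\end{proof}

Take $\sigma=a_1(v+a_2d_P)-a_3$, choosing first $a_2>0$ small, then $a_1>0$ small, and then $a_3$ large. This function has the following properties:
\begin{equation}\label{sigma}
\begin{gathered}
|d\sigma|+|\nabla^2\sigma|\leq1,\qquad\sigma\leq-1\ \text{on }P^{(D+R+1)},\\
dd^c\sigma\geq0\ \text{on }M\cap\{\sigma>-1\},\qquad\sigma\to\infty\ \text{as }d(\cdot,P)\to\infty.
\end{gathered}
\end{equation}

\subsection{The obstacle}

Define the closed sets
\[Y_r=\bigcup_{x\in P}Z_x\cap\bar B(x,r),\qquad\text{so that }Y_0=P.\]
We carry out the next steps for each of the finitely many values $r=0,\ell,\dots,(m-1)\ell$, and select one of them at the end. Put $S=Y_{r+\ell}$ and $W=S^{(r_0)}$.

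For $x\in P$, composing $d_x$ with a translate of a fixed function of one variable gives a smooth $\kappa_x\geq0$ such that
\[\kappa_x=0\ \text{on }\bar B(x,r+t),\qquad\kappa_x\geq t\ \text{off }B(x,r+\ell),\qquad|d\kappa_x|+|\nabla^2\kappa_x|\leq C.\]
Define
\[H(y)=\min\Big\{0,\ \inf_{x\in P,\ z\in Z_x}\big(L(y,z)+\kappa_x(z)\big)\Big\}.\]
Then $-t\leq H\leq0$ and $\{H<0\}\subset W$. Locally, $H$ is an infimum of functions whose first two derivatives are bounded by $CK_t$. It is therefore Lipschitz and semiconcave, with constants $CK_t$.

\begin{lemma}\label{obstacle}
Suppose that $H(y)<0$ and that $H$ has a second-order expansion at $y$ with $dd^cH(y)\geq0$. Then $\lambda_q(dd^cH(y))\leq C$.
\end{lemma}

\begin{proof}
The infimum is attained at some $x\in P$ and $z\in Z_x\cap B(x,R)$ with $d(y,z)<r_0$. Work in the chart centered at $z$, and let $Q$ be the second-order Taylor polynomial of $H$ at $y$. The real Hessian of $Q$ is bounded above by $CK_t$ and has nonnegative trace. So its norm is at most $CK_t$.

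By Taylor's formula, $d(\zeta+y,\zeta)^2=\sum a_{ij}(\zeta,y)y_iy_j$ in real coordinates, with uniformly smooth coefficients. Hence its first two $\zeta$-derivatives are bounded by $C\,d(\zeta+y,\zeta)^2$. It follows that the first two $\zeta$-derivatives of
\[b(\zeta)=L(\zeta+y,\zeta)+\kappa_x(\zeta)\]
are bounded by $C$, independently of $t$ and $y$.

For $\zeta\in Z_x$ near $0$,
\[Q(\zeta+y)-|\zeta|^2\leq H(\zeta+y)\leq b(\zeta),\]
with equality at $0$. Thus $f(\zeta)=Q(\zeta+y)-|\zeta|^2-b(\zeta)$ has a local maximum on $Z_x$ at $0$, and $\lambda_q(dd^cf(0))\leq C\epsilon K_t\leq C$. Since $dd^cQ-dd^cf$ is bounded, the claim follows.
\end{proof}

\subsection{The envelope}

Fix smooth, convex, nondecreasing functions $\Lambda$ on $(-\infty,0)$ and $\theta$ on $\mathbb R$ as follows. The function $\Lambda$ vanishes on $(-\infty,-1/2]$ and has $\Lambda'(s)=-1/s$ near $0$. The function $\theta$ vanishes on $(-\infty,0]$ and has $\theta''(s)=1$ for large $s$. On $M$, put
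\[\Psi=\Lambda(\rho)+\theta(\sigma),\qquad\gamma=dd^c\Psi.\]
Then $\Psi$ is smooth and plurisubharmonic, and it vanishes on $W$.

For every $a\in(0,1)$ there is a constant $C_a$, independent of $t$, such that
\begin{equation}\label{gamma}
\gamma^{n-k}\wedge\omega^k\leq a\,\gamma^n+C_a\big(1+d(\cdot,S)\big)^n\omega^n\qquad(1\leq k<n).
\end{equation}
Indeed, strong pseudoconvexity gives $\gamma\geq c\Lambda'(\rho)\omega$. Where $c\Lambda'(\rho)\geq1/a$, we thus have $\omega\leq a\gamma$. Elsewhere $\rho$ is bounded away from $0$. Since \eqref{sigma} gives $\sigma\leq d(\cdot,S)$, there we have $\gamma\leq C_a(1+d(\cdot,S))\omega$.

Let $u$ be the largest plurisubharmonic function on $M$ with $u\leq\Psi+H$, and put
\[\beta=dd^cu,\qquad w=\Psi-u,\qquad N=\{w>0\}.\]
As $\Psi-t$ is a competitor, we have $0\leq w\leq t$.

\begin{lemma}\label{supp}
There are $s_0<0$ and $D'<\infty$, depending on $t$, such that $N\subset\{\rho\leq s_0\}\cap P^{(D')}$.
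\end{lemma}

\begin{proof}
Let $\tilde\Lambda$ equal $\Lambda$ on $[s_0,0)$. To the left of $s_0$, let it be the maximum of $-t$ and the tangent line to $\Lambda$ at $s_0$. Then $\tilde\Lambda\leq\Lambda$ is convex and nondecreasing. For $s_0$ close to $0$, it equals $-t$ on $(-\infty,-1/2]$. So $\tilde\Lambda(\rho)+\theta(\sigma)$ is a plurisubharmonic minorant of $\Psi+H$, and $u=\Psi$ on $\{\rho\geq s_0\}$.

The same modification of $\theta$ at a large point $s_1$ gives $u=\Psi$ on $\{\sigma\geq s_1\}$. Now use \eqref{sigma}.
\end{proof}

On $N$, the measure $\beta^n$ is carried by the set $\{u=\Psi+H\}\cap\{H<0\}$. This set lies in $W$, where $\Psi=0$. A semipositive form $\xi$ with $\lambda_q(\xi)\leq C$ satisfies $\xi^n\leq C\,\xi^{n-q}\wedge\omega^q$, after enlarging $C$. Lemmas \ref{contact} and \ref{obstacle} therefore give
\begin{equation}\label{top}
\one_N\,\beta^n\leq C\,\one_{N\cap W}\,\beta^{n-q}\wedge\omega^q.
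\end{equation}

For $0\leq k<n$, define positive currents of bidimension $(k+1,k+1)$ by
\[T_k=w\sum_{i=0}^{n-k-1}\beta^i\wedge\gamma^{n-k-1-i}.\]
Lemma \ref{contact}, applied with $h=\Psi$, shows that $\beta^p=\gamma^p$ on $M\setminus N$. Hence
\begin{equation}\label{ddcT}
dd^cT_k=\gamma^{n-k}-\beta^{n-k}=\one_N(\gamma^{n-k}-\beta^{n-k}).
\end{equation}
By Lemma \ref{supp}, the currents $T_k$, $\one_N\beta^p$ and $\one_N\gamma^p$ are supported at positive distance from $bM$. By the Chern--Levine--Nirenberg inequality, their masses on unit balls are bounded by a constant depending on $t$. Since the growth is subexponential, \eqref{ddcT} may be tested against any form that decays exponentially together with two derivatives.

\subsection{Estimation of the integrals}\label{estim}

Fix $o\in\wM$. For $0<\eta\leq\delta/4$ put
\[\phi=e^{-\eta d_o},\qquad\chi=\phi\,e^{-\delta d_S},\qquad|E|=\int_{E^{(1)}}\phi\,d\vol.\]
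For $\delta\leq1$ we have $|d\chi|+|\nabla^2\chi|\leq C\delta\chi$. By \eqref{forms}, we can fix $\delta$, independently of $t$, so that
\begin{equation}\label{weight}
dd^c(\chi\Omega_k)\geq\tfrac12\chi\,\omega^{k+1}\quad\text{on }\bar M\qquad(q\leq k<n).
\end{equation}

Note that $|E|$ is comparable to the sum of $\phi$ over a net in $E$. The current $T_0$ is supported within distance $D'$ of $P$, and $|dd^c\phi|\leq C\eta\phi$. Hence $|\langle T_0,dd^c\phi\rangle|\leq C_t\,\eta\,|P|$, where $C_t$ depends on $t$ but not on $\eta$. We now fix $\eta\leq\min(\delta/4,1/R)$ with $C_t\eta\leq1$ for all the values of $r$.

Put $I=\int_N\phi\,\gamma^n$, which is finite. Test \eqref{ddcT} for $k=0$ against $\phi$. Using \eqref{top}, and the fact that $\phi\leq C\chi$ on $W$, we get
\begin{equation}\label{first}
I\leq\int_N\phi\,\beta^n+|P|\leq C\int_N\chi\,\beta^{n-q}\wedge\omega^q+|S|.
\end{equation}
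For $q\leq k<n$, test \eqref{ddcT} against $\chi\Omega_k$. By \eqref{forms}, \eqref{weight} and \eqref{gamma},
\begin{equation}\label{second}
\begin{split}
\frac12\int\chi\,T_k\wedge\omega^{k+1}+\int_N\chi\,\beta^{n-k}\wedge\omega^k
&\leq C\int_N\chi\,\gamma^{n-k}\wedge\omega^k\\
&\leq CaI+CC_a|S|.
\end{split}
\end{equation}
The last step uses $\int\chi\,(1+d(\cdot,S))^n\,d\vol\leq C|S|$. To see this, bound the integrand by $C\sum_z\phi(z)e^{-\delta d(\cdot,z)/4}$, where $z$ runs over a net in $S$, and use the growth condition.

Insert \eqref{second} with $k=q$ into \eqref{first}, and take $a$ small. This gives $I\leq C|S|$. So the left side of \eqref{second} is at most $C|S|$ for each $k\geq q$.

On $W$ we have $w=|u|$, and $\beta^i=\one_N\beta^i$ for $i\geq1$. Thus the measure
\[\mu=\one_W\Big(\sum_{i=0}^{n-q-1}|u|\,\beta^i\wedge\omega^{n-i}+\sum_{i=1}^{n-q}\beta^i\wedge\omega^{n-i}\Big)\]
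satisfies
\begin{equation}\label{average}
\int\phi\,d\mu\leq C\,|Y_{r+\ell}|.
\end{equation}

We now choose $r$. Since $\eta R\leq1$, we have $|Y_{m\ell}|\leq CV(m\ell+1)|Y_0|$. For large $t$, \eqref{mchoice} then shows that $|Y_{r+\ell}|\leq2|Y_r|$ for at least one of our values of $r$. Fix such a value and a net $P'$ in $Y_r$. For $1\leq s\leq t$, \eqref{average} gives
\[\sum_{y\in P'}\phi(y)\,\mu(B(y,s))\leq CV(s+1)\int\phi\,d\mu\leq CV(s+1)\sum_{y\in P'}\phi(y).\]
Divide by $s^2V(s+1)$ and sum over the integers $s\leq t$. We find a single point $y\in Y_r$ such that
\begin{equation}\label{good}
\mu(B(y,s))\leq Cs^2V(s+1)\qquad(s=1,\dots,t).
\end{equation}

\subsection{Passage to the limit}\label{limit}

We restore the index $t$. The point $y_t$ lies in $Z_x\cap\bar B(x,r)$ for some $x\in P$; write $Z_t$ for this $Z_x$. It is $(q,1/t)$-concave in $B(y_t,t)$. Each $z\in Z_t\cap B(y_t,t)$ belongs to $S$ and has $\kappa_x(z)=0$, so
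\begin{equation}\label{pole}
B(z,r_0)\subset W_t,\qquad u_t\leq\min\{0,L(\cdot,z)\}\quad\text{on }B(z,r_0).
\end{equation}

Along a subsequence, $(M,y_t)\to(M',y')$, and $Z_t$ converges to a $q$-concave set $Z\ni y'$ by Lemma \ref{stable}(2). Put $W'=Z^{(r_0)}$. By \eqref{good} and \eqref{pole}, we may also assume that $\Phi_t^*\beta_t^{n-q}$ converges on $W'$ to a closed positive current $\Theta$ of bidimension $(q,q)$. Its mass in $B(y',s)$ is at most $Cs^2V(s+2)$ for integers $s\geq1$.

Let $z\in Z$, and choose $z_t\in Z_t$ with $\Phi_t^{-1}(z_t)\to z$. A subsequence of the charts centered at $z_t$ converges smoothly to a holomorphic chart centered at $z$. In these charts, on a small fixed ball, $(dd^cu_t)^{n-q}\to\Theta$. By \eqref{good} and \eqref{pole}, Lemma \ref{lelong} applies with $p=n-q$. Hence $\nu(\Theta,z)\geq1$.

Thus $Z\subset E_1(\Theta)$. By Siu's theorem and Lemma \ref{analytic}, $Z$ contains a $q$-dimensional interior subvariety $A$ of $M'$, and $\Theta\geq[A]$. The bound on the mass of $\Theta$ then bounds the volume of $A$. This proves Proposition \ref{key}. \qed

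\section{Stein manifolds and their Bergman spaces}

\subsection{Manifolds of subexponential growth}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Then (c) holds with $\alpha=d^cv$. The function $v$ passes to every limit, so by Lemma \ref{maxp} no limit contains a concave set. This gives (b). Proposition \ref{key} shows that (b) implies (a).

Suppose that (c) holds and (a) fails. Let $A\subset M'$ be given by Proposition \ref{key}, and let $q=\dim A$. The form $\alpha$ passes to $M'$. On a complex $q$-plane, the real $2$-forms $\xi$ with $|\xi|\leq C$ and $\xi(X,JX)\geq|X|^2$ make up a compact, convex set of nondegenerate forms, which contains $\omega$ for large $C$. Therefore $(d\alpha)^q\geq c\,\omega^q$ on $A$.

Let $\phi=e^{-\eta d_{y'}}$, where $y'$ is the base point. This function is integrable on $A$ for every $\eta>0$. By Stokes' theorem,
\[c\int_A\phi\,\omega^q\leq\int_A\phi\,(d\alpha)^q=-\int_Ad\phi\wedge\alpha\wedge(d\alpha)^{q-1}\leq C\eta\int_A\phi\,\omega^q.\]
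This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bergman}]
Only (a) is used. For large $A$, the function $\Lambda(\rho)+d_o+Av$ is a strictly plurisubharmonic exhaustion of $M$, so $M$ is Stein.

The K\"ahler metric $dd^cv$ is comparable to $\omega$ and has bounded curvature. For large $A$, the bounded weight $e^{-Av}$ therefore makes $\Lambda^{n-p}TM$ uniformly Nakano positive. The H\"ormander--Demailly estimates \cite[Ch.\ VIII, \S6]{D} give the solvability of $\dbar$ in $L^2$, with a uniform bound. Adding cut-off logarithmic poles to the weight, and enlarging $A$, gives the interpolation of jets.

Let $p\in bM$ and let $F$ be the Levi polynomial at $p$, so that ${\rm Re}\,F\leq-c|z-p|^2$ on $M$ near $p$. Let $f_k$ be $e^{kF}$ times a fixed cutoff equal to $1$ near $p$. Then $\|f_k\|\to0$, and we can solve $\dbar u_k=\dbar f_k$ with $\|u_k\|\leq Ce^{-ck}$. Let $z_k$ be the point of the inner normal at distance $1/k$ from $p$. We have $|f_k(z_k)|\geq c$, while $|u_k(z_k)|\leq Ck^ne^{-ck}$ because $u_k$ is holomorphic near $p$. So the evaluations at $z_k$ have unbounded norms on $L^2\mathcal O(M)$. The uniform boundedness principle gives a function that is unbounded along $(z_k)$.
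\end{proof}

\subsection{Unimodular $G$-manifolds}

\begin{proof}[Proof of Theorem \ref{group}]
The first condition implies the other two as above. Suppose that it fails.

For a compactly supported form $\xi$, put $\bar\xi=\int_Gg^*\xi\,dg$. Choose $0\leq\phi\in C_c^\infty(\wM)$ with $\bar\phi=1$. By unimodularity, every invariant current $T$ satisfies $\langle T,\xi\rangle=\langle T,\phi\bar\xi\rangle$. In particular, for an invariant form $\Omega$,
\begin{equation}\label{stokes}
\langle T,d(\phi\Omega)\rangle=\langle T,\phi\,d\Omega\rangle,\qquad\langle T,dd^c(\phi\Omega)\rangle=\langle T,\phi\,dd^c\Omega\rangle.
\end{equation}

Apply the Hahn--Banach argument of Lemma \ref{dual} to the linear space of invariant $(k,k)$-forms and the compact space $\mathcal G(\bar M)/G$. Either there is an invariant form satisfying the inequalities of \eqref{forms}, or a probability measure annihilates all the functions $\hat\Omega$. In the second case, evaluating the two parts of this measure on $\bar\xi$ defines invariant positive currents $S$ and $T\neq0$ with $dd^cT=-S$. By Lemma \ref{support}, there is then an invariant $(k+1)$-concave set.

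The second case occurs for $k=0$. Let $q\geq1$ be the largest order of an invariant concave set $Z$. If $q=n$, then $Z$ is open by the proof of Lemma \ref{analytic}, and we put $A=Z$.

If $q<n$, we have invariant forms \eqref{forms}. Take $H=\min\{0,\inf_{z\in Z}L(\cdot,z)\}$, $W=Z^{(r_0)}$ and $\Psi=\Lambda(\rho)$. The envelope $u$ is invariant, and \eqref{gamma}, \eqref{top} and \eqref{ddcT} hold as before. By \eqref{stokes}, the estimates \eqref{first} and \eqref{second} hold with $\chi=\phi$ and with a constant in place of $|S|$. Hence $\int\phi\,d\mu\leq C$. As $\mu$ is invariant, its local masses are bounded independently of $t$. The argument of Sect.\ \ref{limit} gives an invariant current $\Theta$ with $Z\subset E_1(\Theta)$. Let $A$ be the union of the $q$-dimensional components of $E_1(\Theta)$ that lie in $Z$. It is nonempty by Lemma \ref{analytic}.

In both cases $A$ is invariant and its components are interior subvarieties. Moreover, \eqref{stokes} gives $\int_A\phi\,(d\alpha)^q=0$ for every invariant $1$-form $\alpha$, so no such form satisfies (c).
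\end{proof}

\subsection{Example}

We prove Theorem \ref{sharp}. The construction adapts the tube of \cite{GHS}, adding holonomy so that no leaf of its Levi-flat hypersurface is closed.

Let $B_0$ be a closed hyperbolic surface of genus three. Collapse one handle, and map the fundamental group of the resulting surface onto the free group $\Gamma$ of rank two. Let $B\to B_0$ be the corresponding Galois covering, with K\"ahler form $\omega_B$, and fix $o\in B$.

As $\Gamma$ is not amenable, the bottom of the spectrum of $B$ is positive, \cite{Bro}. So by \cite{Su2} there are $\lambda>0$ and a function $h>0$ on $B$ with
\[dd^ch=-\lambda h\,\omega_B.\]
Harnack's inequality and elliptic estimates give $d\log h\in C_b^\infty$. Also $\inf h=0$, since otherwise a minimum point of $h+\delta d_o$, for small $\delta$, would contradict the equation. By Harnack's inequality again, $\inf_{\tau\in\Gamma}h(\tau o)=0$.

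The collapsed handle lifts to disjoint handles indexed by $\Gamma$. Let $\vartheta_0$ be a closed real $1$-form, compactly supported in one of them, with period $1$ along a loop in that handle. Put
\[\vartheta=\sum_{\tau\in\Gamma}h(\tau o)\,\tau_*\vartheta_0.\]
Then $\vartheta/h\in C^\infty_b$. The periods of $\vartheta$ include every $h(\tau o)$, so they form a dense subgroup of $\mathbb R$.

On $\wM=B\times\mathbb R^2_{x,y}$, put $s=y/h$. Choose $b\in C_c^\infty(\mathbb R)$ with $b(s)=s$ for $|s|\leq2$, and let
\[\zeta=h^{-1}(dx+\vartheta)+i\big(ds+b(s)\,d\log h\big),\qquad g=g_B+|\zeta|^2.\]
Define $J$ by declaring $\zeta$ and the $(1,0)$-forms of $B$ to be of type $(1,0)$. Over a small disc in $B$, write $\vartheta=df$. For $|s|\leq2$ we then have $h\zeta=dz$, where $z=x+f+iy$, so $J$ is integrable there. If $h_0$ is the value of $h$ at the center of the disc, the fiber coordinates $(x+f)/h_0$ and $s$ show that the geometry is complete and bounded. The coordinate $z/h_0$ gives uniform holomorphic charts.

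The function $y=sh$ is pluriharmonic for $|s|\leq2$, so
\[dd^cs=\lambda s\,\omega_B-ds\wedge d^c\log h-d\log h\wedge d^cs.\]
By the Cauchy--Schwarz inequality, for a large integer $m$ we get
\begin{equation}\label{ex}
dd^cs^{2m}\geq2m\,s^{2m-2}\Big(ds\wedge d^cs+\frac\lambda2s^2\omega_B\Big)\geq c\,s^{2m}\omega\qquad(|s|\leq2).
\end{equation}
Put $\rho=2(s^{2m}-1)$ for $|s|\leq2$. Extend it to a function of $s$ that exceeds $1$ for $|s|\geq2$ and is eventually constant. Then $M=\{|s|<1\}$ is uniformly strongly pseudoconvex. Like $\Gamma$, it has exponential growth.

\emph{Condition {\rm (c)} holds.} We have $dd^c(-\log h)\geq\lambda\omega_B$, and $dd^cs^2\geq ds\wedge d^cs-C\omega_B$ on $\bar M$. So for small $\delta>0$, we can take for $\alpha$ a large multiple of $d^c(\delta s^2-\log h)$, cut off outside $\bar M$.

\emph{Condition {\rm (b)} holds.} By \eqref{ex} and Lemma \ref{maxp}, an interior subvariety of $M$ lies in $\Sigma=\{y=0\}$. The local holomorphic function $z$ is real on it, hence locally constant. The subvariety therefore contains a leaf of the foliation $dx+\vartheta=0$ of $\Sigma$. Such a leaf meets each fiber of $\Sigma\to B$ in a coset of the group of periods, so it is dense in $\Sigma$. The subvariety would then equal the real hypersurface $\Sigma$, which is impossible.

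The same argument applies to the limits of $M$. Indeed, using $\Gamma$, translations in $x$, and simultaneous scalings of $x,y,h$, we may keep the base points in a compact set and assume $h(o)=1$. By Harnack's theorem, every limit arises by the same construction from another positive solution $h$.

\emph{The Bergman space is trivial.} A function $F\in L^2\mathcal O(M)$ tends to $0$ at infinity on $\Sigma$, by the mean value inequality. So $|F|$ attains its maximum on $\Sigma$, and $F$ is constant on the leaf through a maximum point. That leaf projects onto $B$, so the constant is $0$. Thus $F$ vanishes on $\Sigma$, and hence on $M$. Finally, (a) fails, since the proof of Corollary \ref{bergman} used no growth condition. \qed

\end{document}
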